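\documentclass{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\RR}{\mathbb R}
\newcommand{\pp}{\mathbb P}
\newcommand{\Gm}{\mathbb G_m}
\newcommand{\ad}{^{\mathrm{ad}}}
\newcommand{\om}{\omega}
\DeclareMathOperator{\ini}{in}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\PGL}{PGL}
\DeclareMathOperator{\Aut}{Aut}

\numberwithin{equation}{section}

\title{Commutators and $R$-equivalence on reductive groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Voskresenski\u{\i} asked whether the group $H(k)/R$ of $R$-equivalence classes of a connected linear algebraic group is always abelian. We prove that, in characteristic zero, the question is equivalent to its special case for semisimple groups, to its special case for reductive groups with connected Dynkin diagram, and to the $R$-triviality of one explicit element for each connected Dynkin diagram. The same holds for nilpotency of a given class and for solvability of a given length. We do not decide the question itself.

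The main step is an embedding theorem. A disconnected reductive group whose components all meet the centre embeds, over a rational function field in three variables, in a connected reductive group in such a way that distinct $R$-equivalence classes stay distinct.
\end{abstract}
\maketitle

\section{Introduction}

Let $H$ be a connected linear algebraic group over a field $k$. The points of $H(k)$ that can be joined to the identity by a rational curve form a normal subgroup $RH(k)$. The quotient $H(k)/R$ is a basic obstruction to the rationality of $H$, and an old question of Voskresenski\u{\i} asks whether it is always abelian (cf. \cite{vo}, \cite{gi3}).

The answer is known to be positive for tori (\cite{cts}), for adjoint groups of classical type (\cite{me}), for special linear and special unitary groups and for spinor groups of quadratic forms (\cite{vo}, \cite{cm1}, \cite{cm2}), and over number fields (\cite{gi1}, cf. \cite{ct}). The results over arbitrary fields concern particular isogeny types. They do not combine in any evident way, because $H(k)/R$ changes under central isogenies and under the addition of a central torus.

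Here we determine exactly what must be known about the simple factors in order to answer the question. We work in characteristic $0$. Fix a word $\om$ in the commutator subgroup of the free group on $\nu$ letters, and say that a group \emph{satisfies} $\om$ if all the values of $\om$ in it are trivial. The case of main interest is $\om=aba^{-1}b^{-1}$; iterated commutators give nilpotency of a given class and solvability of a given length. If $G$ is semisimple and simply connected, the word map $G^\nu\to G$ is invariant under the centre of $G^\nu$, so it descends to a morphism
\[
\om_G\colon (G\ad)^\nu\longrightarrow G
\]
(for the commutator see \cite[2.0.2]{de}). The \emph{generic value} of $\om_G$ is the corresponding point of $G$ over the function field of $(G\ad)^\nu$. Our main result is the following:

\begin{thm}\label{main1}
The following statements, in which $k$ ranges over all fields of characteristic $0$, are equivalent:
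\begin{itemize}
\item[(a)] $H(k)/R$ satisfies $\om$ for every connected linear $k$-group $H$;
\item[(b)] $H(k)/R$ satisfies $\om$ for every connected semisimple $k$-group $H$;
\item[(c)] $H(k)/R$ satisfies $\om$ for every connected reductive $k$-group $H$ with absolutely almost simple derived group;
\item[(d)] for every connected Dynkin diagram, the generic value of $\om_G$ is $R$-trivial, where $G$ is the generic simply connected group with that diagram.
\end{itemize}
\end{thm}

The generic group is recalled in \S\ref{ss:generic}. For a fixed $G$ one has a more precise statement:

\begin{thm}\label{main2}
Let $G$ be a semisimple simply connected group over a field $k$ of characteristic $0$. The following are equivalent:
\begin{itemize}
\item[(i)] the generic value of $\om_G$ is $R$-trivial;
\item[(ii)] for every extension $F/k$, the map $\om_G$ sends $G\ad(F)^\nu$ into $RG(F)$;
\item[(iii)] for every extension $F/k$ and every connected reductive $F$-group $H$ with $H\ad\cong G\ad_F$, the group $H(F)/R$ satisfies $\om$.
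\end{itemize}
If {\rm (ii)} fails over $F$, then {\rm (iii)} fails over $F(t_1,t_2,t_3)$, and there is a connected semisimple group over $F(t_1,\dots,t_6)$ whose group of $R$-equivalence classes does not satisfy $\om$.
\end{thm}

These theorems are a reduction and not a solution. We do not decide condition (d) for any new diagram, so Voskresenski\u{\i}'s question itself is left open. The closest earlier statement we know of is the reduction of the norm principle to simple factors by Barquero and Merkurjev \cite{bm}.

The difficult implication is (iii) $\Rightarrow$ (ii). Given points of $G\ad(F)$, one needs a connected group $H\supset G$ to which they lift, and in which the $R$-equivalence classes of $G$ survive. The usual way of obtaining the first property, namely embedding the centre in a quasi-trivial torus, can destroy the second. For instance, the inclusion $\SL_1(A)\subset\GL_1(A)$ kills the whole of $SK_1(A)$. On the other hand, it is easy to obtain both properties with a \emph{disconnected} group. We pass from disconnected to connected groups by means of the following:

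\begin{thm}\label{embed}
Let $E$ be a linear algebraic group over a field $k$ of characteristic $0$. Assume that $E^0$ is reductive and that $E=E^0M$, with $M$ a finite central $k$-subgroup. Then:
\begin{itemize}
\item[(i)] over $K=k(t_1,t_2,t_3)$ there is a connected reductive group $H\supset E_K$, generated by $E^0_K$ and a central torus, such that $E(k)/R\to H(K)/R$ is injective;
\item[(ii)] if $E^0$ is semisimple, then over $K=k(t_1,\dots,t_6)$ there is a connected semisimple group $H\supset E_K$ such that $E(k)/R\to H(K)/R$ is injective.
\end{itemize}
\end{thm}

Let us outline the proof. The group $H$ is a central product of $E$ with groups of the form $\{(x,c):N(x)=c^n\}$, where $N$ is the norm of a totally ramified field extension or division algebra. A rational curve on $H$ does not give a rational curve on $E$. It only gives a map to $E$ from the cover $c^n=N(x(w))$ of the $w$-line, whose genus is not bounded. In \S\ref{sec:roots} we show that this cover has a distinguished point over the completion at every Gauss valuation, and that the point varies continuously with the radius. In \S\ref{sec:embed} we reduce these points on a compactification of $E$ and obtain a chain of rational curves over $k$. Theorems \ref{main1} and \ref{main2} are deduced in \S\ref{sec:words}.

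Two ingredients have precedents. The computation of norms from leading terms is the mechanism behind the formula for $SK_1$ of a totally ramified division algebra (see \cite{hw}). The study of a rational curve through its Gauss valuations, based on the fact that each of them enlarges the value group only by a cyclic group, is used for conic bundles by Scavia, Tschinkel and Zhang in \cite[Proposition 3.1]{stz}.

\bigskip
\noindent{\bf Notation and conventions.} All fields have characteristic $0$. On a $k$-variety $X$, $R$-equivalence is generated by the pairs $(f(0),f(\infty))$, where $f\colon\pp^1_k\dashrightarrow X$ is regular at $0$ and $\infty$. We denote by $E^0$ the identity component of a group $E$, by $H\ad$ the adjoint group of a connected reductive group $H$, and by $\Res$ the Weil restriction. A torus is \emph{quasi-trivial} if it is a product of Weil restrictions of $\Gm$. Valuations are written additively.

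\section{Preliminaries}

\subsection{$R$-equivalence on groups}
Let $E$ be a linear algebraic $k$-group, not necessarily connected, and let $\mathcal O$ be the semilocal ring of $\pp^1_k$ at $0$ and $\infty$. Rational curves on $E$ can be multiplied, so the class of $1$ is the normal subgroup
\[
RE(k)=\{\gamma(\infty):\gamma\in E(\mathcal O),\ \gamma(0)=1\}.
\]
Its elements are called \emph{$R$-trivial}. Note that $RE(k)=RE^0(k)$. The next facts are well known.

\begin{lem}\label{basic}
Let $H$ be a connected linear $k$-group.
\begin{itemize}
\item[(i)] Every $R$-equivalence class in $H(k)$ is Zariski dense.
\item[(ii)] If $Q\subset H$ is a central quasi-trivial torus or a normal unipotent subgroup, then $H(k)/R\to (H/Q)(k)/R$ is an isomorphism.
\item[(iii)] If $H=\prod_i\Res_{l_i/k}H_i$, then $RH(k)=\prod_i RH_i(l_i)$.
\end{itemize}
\end{lem}
\begin{proof}
The group $H$ is unirational, hence one class is dense, and the others are its translates. In (ii), all $Q$-torsors over $k$ and over $\mathcal O$ are trivial, so points and rational curves of $H/Q$ lift to $H$; moreover $Q(k)=RQ(k)$. Statement (iii) holds because $\mathcal O\otimes_k l_i$ is the semilocal ring of $\pp^1_{l_i}$ at $0$ and $\infty$.
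\end{proof}

\subsection{Compactifications}
We need two published results. The first is due to Gille \cite{gi2}: for a connected reductive $k$-group $H$, the map $H(k)/R\to H(k((z)))/R$ is bijective. The second is due to Koll\'ar \cite{ko1}, \cite{ko2}: on a smooth projective geometrically rationally connected variety over a large field, such as $k((z))$, two $R$-equivalent points are the images of rational points of $\pp^1$ under a single morphism. They have the following known consequence.

\begin{lem}\label{compact}
Let $E$ be a linear $k$-group with $E^0$ reductive, and let $X$ be a smooth projective compactification of $E$. If $e\in E(k)$ is $R$-equivalent to $1$ on $X$, then $e\in RE(k)$.
\end{lem}
\begin{proof}
The point $e$ lies on the component of $X$ containing $E^0$, which is geometrically rational. By Koll\'ar's theorem, $1$ and $e$ are joined over $k((z))$ by a single rational curve. This curve meets the open set $E^0$, hence $e\in RE^0(k((z)))$. Now apply Gille's theorem.
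\end{proof}

\subsection{Generic groups}\label{ss:generic}
Let $G_0$ be the split simply connected $\Q$-group with a given Dynkin diagram. Choose an embedding $\Aut(G_0)\subset\GL_m$ and set $Y=\GL_m/\Aut(G_0)$. Twisting $G_0$ by the torsor $\GL_m\to Y$ gives a group scheme $\mathcal G\to Y$. We call its generic fibre the \emph{generic} simply connected group with the given diagram. By Hilbert's Theorem 90, every form of $G_0$ over a field $k$ is isomorphic to $\mathcal G_y$ for all $y$ in some $\GL_m(k)$-orbit of $Y(k)$. Such an orbit is Zariski dense.

\section{Roots of norms along Gauss valuations}\label{sec:roots}

\subsection{The set-up}\label{setup}
Fix an integer $n\ge1$ and a field $l$ containing a primitive $n$-th root of unity $\zeta$. We treat simultaneously two $l$-algebras $B$, with invertible generators $s_1,\dots,s_r$:
\begin{itemize}
\item[(T)] $r=3$ and $B=l[s_1^{\pm1},s_2^{\pm1},s_3^{\pm1}]$;
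\item[(A)] $r=6$, one has $s_{i+3}s_i=\zeta s_is_{i+3}$ for $i=1,2,3$, and all other pairs of generators commute.
\end{itemize}
The elements $t_i=s_i^n$ are central. Set $B_0=l[t_1^{\pm1},\dots,t_r^{\pm1}]$, write $l(t)$ for its fraction field, and set $D=B\otimes_{B_0}l(t)$. The ring $B$ is a domain. Thus $D$ is a field of degree $n^3$ over $l(t)$ in case (T), and a central division algebra of degree $n^3$ in case (A). We denote by $N$ the norm in the first case and the reduced norm in the second.

Let $w$ be a central variable and put $D(w)=D\otimes_{l(t)}l(t,w)$, again a division algebra. Since $B$ is finite \'etale over $B_0$ in case (T) and Azumaya over $B_0$ in case (A), $N$ is a homogeneous polynomial map of degree $n^3$ from $B[w^{\pm1}]$ to $B_0[w^{\pm1}]$.

A \emph{term} is a nonzero scalar multiple of a Laurent monomial in $s_1,\dots,s_r,w$. Choose real numbers $\alpha_1,\dots,\alpha_r$ linearly independent over $\Q$. For $\rho\in\RR$, give $s_i$ the weight $\alpha_i$ and $w$ the weight $\rho$. If $0\ne x\in B[w^{\pm1}]$, let $v_\rho(x)$ be the least weight of a term of $x$, and let $\ini_\rho x$ be the sum of the terms of that weight. The function $v_\rho$ induces a valuation of $l(t,w)$, trivial on $l$. We shall use the following facts:
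\begin{itemize}
\item for fixed $f\in l(t,w)^*$, the function $\rho\mapsto v_\rho(f)$ is continuous;
\item for fixed $x$ and $\rho$, one has $\ini_{\rho'}x=\ini_{\rho'}(\ini_\rho x)$ for $\rho'$ close to $\rho$;
\item the exponents of the monomials of weight $0$ form a subgroup of $\Z^{r+1}$ of rank at most $1$, and every nonconstant monomial of weight $0$ involves $w$.
\end{itemize}

The map $N$ commutes with the automorphisms that rescale the generators. Hence, if $x=\sum a_jm_j$ with $m_j$ monomials, the coefficient of $\prod a_j^{e_j}$ in $N(x)$ is either $0$ or a term of weight $\sum e_jv_\rho(m_j)$. Since $N(\ini_\rho x)\ne0$, it follows that
\begin{equation}\label{innorm}
\ini_\rho N(x)=N(\ini_\rho x).
\end{equation}

Let $u$ be a term and let $d$ be the least positive integer with $u^d\in B_0[w^{\pm1}]$. Then $d$ divides $n$. The exponents of $s_1,\dots,s_r$ in $1,u,\dots,u^{d-1}$ are distinct in $(\Z/n)^r$, so the minimal polynomial of $u$ over $l(t,w)$ is $T^d-u^d$. Therefore, for every $p\in l[T]$,
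\begin{equation}\label{normp}
N(p(u))=\prod_{\eta^d=1}p(\eta u)^{n^3/d}.
\end{equation}
The product of the $d$-th roots of unity is $(-1)^{d-1}$, and $n^2/d$ is even when $d$ is even. Thus
\begin{equation}\label{sign}
\Big(\prod_{\eta^d=1}\eta\Big)^{n^2/d}=1,\qquad N(u)=u^{n^3}.
\end{equation}
Finally, two terms $u,u'$ commute up to an $n$-th root of unity, and $n$ divides $\binom{n^2}{2}$. Hence
\begin{equation}\label{power}
(uu')^{n^2}=u^{n^2}u'^{\,n^2}.
\end{equation}

\subsection{A continuous family of roots}
We first extract roots of the initial forms.

\begin{lem}\label{initial}
Let $0\ne x\in B[w^{\pm1}]$. There are elements $\theta_\rho\in B_0[w^{\pm1}]$, for $\rho\in\RR$, such that:
\begin{itemize}
\item[(i)] $\theta_\rho^n=\ini_\rho N(x)$;
\item[(ii)] if $\ini_\rho x$ is a term, then $\theta_\rho=(\ini_\rho x)^{n^2}$;
\item[(iii)] for every $\rho$, one has $\ini_{\rho'}\theta_\rho=\theta_{\rho'}$ for all $\rho'$ close to $\rho$.
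\end{itemize}
\end{lem}
\begin{proof}
If $\ini_\rho x$ is a term, we take (ii) as the definition. Then (i) follows from \eqref{innorm} and \eqref{sign}, and (iii) holds because $\ini_{\rho'}x$ is constant near $\rho$.

Otherwise we can write $\ini_\rho x=m\,p(u)$, where $m$ is a term, $u$ is a nonconstant monomial of weight $0$, and $p=1+\dots+p_eT^e\in l[T]$ with $e>0$ and $p_e\ne0$. With $d$ attached to $u$ as above, set
\[
\theta_\rho=m^{n^2}\prod_{\eta^d=1}p(\eta u)^{n^2/d}.
\]
The product is a polynomial in $u^d$, so $\theta_\rho\in B_0[w^{\pm1}]$. Statement (i) follows from \eqref{innorm}, \eqref{normp} and \eqref{sign}.

Ordered by powers of $u$, the extreme terms of $\ini_\rho x$ are $m$ and $m'=m\,p_eu^e$. By \eqref{sign} and \eqref{power}, those of $\theta_\rho$ are $m^{n^2}$ and $m'^{\,n^2}$. Let $\rho'\ne\rho$ be close to $\rho$, so that $v_{\rho'}(u)\ne0$. If $v_{\rho'}(u)>0$, then $\ini_{\rho'}x=m$ and $\ini_{\rho'}\theta_\rho=m^{n^2}=\theta_{\rho'}$. If $v_{\rho'}(u)<0$, the same holds with $m'$ in place of $m$.
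\end{proof}

\begin{prop}\label{roots}
Let $x\in D(w)^*$ be regular at $w=0$ and $w=\infty$, with $x(0)=x(\infty)=1$. For $\rho\in\RR$ let $L_\rho$ be the completion of $l(t,w)$ at $v_\rho$. Then there are elements $c_\rho\in L_\rho$ with $c_\rho^n=N(x)$ such that:
\begin{itemize}
\item[(i)] for all $\rho,b\in\RR$ there is $f\in l(t,w)$ with $v_{\rho'}(c_{\rho'}-f)>b$ for all $\rho'$ close to $\rho$;
\item[(ii)] $v_\rho(c_\rho-1)\to+\infty$ as $\rho\to+\infty$ and as $\rho\to-\infty$.
\end{itemize}
\end{prop}
\begin{proof}
Write $x=x_0/q$ with $x_0\in B[w]$ and $q\in B_0[w]$. Let $\theta_\rho$ be given by Lemma \ref{initial} applied to $x_0$, and set $f_\rho=\theta_\rho/q^{n^2}$. Then $v_\rho(N(x)/f_\rho^n-1)>0$. By Hensel's Lemma there is a unique $c_\rho\in L_\rho$ with
\[
c_\rho^n=N(x),\qquad v_\rho(c_\rho/f_\rho-1)>0.
\]
The residue characteristic is $0$, so
\begin{equation}\label{unit}
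v_\rho(a^n-1)=v_\rho(a-1)\quad\text{whenever } v_\rho(a-1)>0.
\end{equation}

Fix $\rho$ and $b_1>0$, and choose $f\in l(t,w)$ with $v_\rho(f/c_\rho-1)>b_1$. Then
\[
v_\rho(f/f_\rho-1)>0,\qquad v_\rho(f^n/N(x)-1)>b_1.
\]
These inequalities concern two fixed rational functions, hence they also hold for $v_{\rho'}$ when $\rho'$ is close to $\rho$. By Lemma \ref{initial} (iii) we also have $v_{\rho'}(f_\rho/f_{\rho'}-1)>0$ for such $\rho'$. Therefore $v_{\rho'}(f/c_{\rho'}-1)>0$, and \eqref{unit} improves this to $v_{\rho'}(f/c_{\rho'}-1)>b_1$. Since $v_{\rho'}(c_{\rho'})=v_{\rho'}(N(x))/n$ is continuous in $\rho'$, taking $b_1$ large gives (i).

The condition $x(0)=1$ means that $x_0$ and $q$ have the same part of lowest degree in $w$. So for $\rho\gg0$ the initial forms $\ini_\rho x_0$ and $\ini_\rho q$ are one and the same term. By Lemma \ref{initial} (ii) we get $v_\rho(f_\rho-1)>0$, hence $v_\rho(c_\rho-1)>0$. Now \eqref{unit} gives $v_\rho(c_\rho-1)=v_\rho(N(x)-1)$. This tends to $+\infty$ with $\rho$, because $N(x)-1$ vanishes at $w=0$. For $\rho\to-\infty$ one argues in the same way with the parts of highest degree.
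\end{proof}

\section{From disconnected to connected groups}\label{sec:embed}

This section contains the proof of Theorem \ref{embed}. We use case (T) of \S\ref{setup} for statement (i) and case (A) for statement (ii), and we write $K=k(t_1,\dots,t_r)$ accordingly.

\begin{proof}[Proof of Theorem \ref{embed}]
The argument has six steps.

\medskip
\underline{Step 1:} {\em We may assume that $M=(\Res_{l/k}\mu_n)^a$, where $l/k$ is finite and contains the $n$-th roots of unity.}

Choose $n$ killing $M$, and a finite extension $l/k$ containing the $n$-th roots of unity over which $M$ is diagonalizable. A set of $a$ generators of the character group of $M_l$ gives an embedding $M\subset M'=(\Res_{l/k}\mu_n)^a$. Let $E'=(E\times M')/M$, with $M$ embedded antidiagonally. Then $E\subset E'$, and the two groups have the same identity component. Hence $E(k)/R\to E'(k)/R$ is injective, and we replace $(E,M)$ by $(E',M')$.

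\medskip
\underline{Step 2:} {\em Construction of a connected group $H$.}

Consider the $l(t)$-group
\[
S_1=\{(x,c)\in\GL_1(D)\times\Gm:\ N(x)=c^n\}.
\]
The projection to $\Gm$ is surjective. Its kernel is the norm one torus of $D$ in case (T) and $\SL_1(D)$ in case (A). So $S_1$ is connected and reductive, and it is a torus in case (T). The projection to $\GL_1(D)$ is an isogeny with kernel $\mu_n$. Setting
\[
S=(\Res_{l(t)/K}S_1)^a,\qquad P=(\Res_{l(t)/K}\GL_1(D))^a,
\]
we obtain a central isogeny $S\to P$ with kernel $M_K$. Define
\[
H=(E_K\times S)/M_K,
\]
again with the antidiagonal embedding. The group $H$ is generated by its commuting subgroups $E_K^0$ and $S$, so it is connected and reductive. There is an exact sequence
\[
1\to E_K\to H\xrightarrow{\ \pi\ }P\to1.
\]

Let $e\in E(k)$ be $R$-trivial in $H(K)$. In Steps 3--5 we prove that $e\in RE(k)$.

\medskip
\underline{Step 3:} {\em Construction of a class $\kappa(\rho)$ for every $\rho\in\RR$.}

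There are an open set $U\subset\pp^1_K$ containing $0$ and $\infty$ and a morphism $\gamma\colon U\to H$ with $\gamma(0)=1$ and $\gamma(\infty)=e$. Write $\pi\circ\gamma=(x_1,\dots,x_a)$. Each $x_j\in D(w)^*$ satisfies $x_j(0)=x_j(\infty)=1$.

The fibre product $C=U\times_PS$ is the finite \'etale cover of $U$ given by $c_j^n=N(x_j)$, $j=1,\dots,a$. Using a $k$-basis of $l$, we regard $c=(c_1,\dots,c_a)$ as a vector with $a[l:k]$ coordinates, and $C$ as a closed subscheme of an affine space over $U$. We have a morphism
\[
y\colon C\to E_K,\qquad y(w,s)=\gamma(w)s^{-1}.
\]
It maps the point $c=(1,\dots,1)$ over $w=0$ to $1$, and the point $c=(1,\dots,1)$ over $w=\infty$ to $e$.

Let $K_\rho$ be the completion of $K(w)$ at $v_\rho$. Its residue field is $k$ if there is no nonconstant monomial of weight $0$ in $t_1,\dots,t_r,w$. Otherwise it is $k(W)$, where $W$ generates the group of such monomials. In both cases a $k$-basis of $l$ stays linearly independent over the residue field. Hence $L_\rho=l\otimes_kK_\rho$, and the valuation of an element of $L_\rho$ is the minimum of the valuations of its coordinates.

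Applying Proposition \ref{roots} to each $x_j$, we get a point $c_\rho\in C(K_\rho)$ over the generic point of $U$. Set $y_\rho=y(c_\rho)\in E(K_\rho)$.

Choose a smooth projective compactification $X\subset\pp^m_k$ of $E$. The valuation $v_\rho$ is trivial on $k$, so $y_\rho$ has a reduction $\bar y_\rho$ in $X(k)$ or in $X(k(W))$. In either case $\bar y_\rho$ defines a morphism $\pp^1_k\to X$, possibly constant. Let $\kappa(\rho)\in X(k)/R$ be the class that contains the image of $\pp^1(k)$.

\medskip
\underline{Step 4:} {\em The function $\kappa\colon\RR\to X(k)/R$ is locally constant.}

The generic fibre of $C\to U$ is the spectrum of a finite product of fields. On it, the map $y$ is therefore given by homogeneous coordinates $\varphi=(\varphi_0,\dots,\varphi_m)$, which are polynomials in the coordinates of $c$ with coefficients in $K(w)$. Thus $y_\rho=[\varphi(c_\rho)]$ for all $\rho$. We write $v_\rho$ of a vector for the minimum of the valuations of its entries.

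Fix $\rho$ and set $b=v_\rho(\varphi(c_\rho))$. For $\rho'$ near $\rho$, the valuations of $c_{\rho'}$ and of the coefficients of $\varphi$ are bounded below. So there is a constant $b_0$ such that, for these $\rho'$ and every vector $f$ with $v_{\rho'}(c_{\rho'}-f)\ge0$,
\[
v_{\rho'}\big(\varphi(c_{\rho'})-\varphi(f)\big)\ge v_{\rho'}(c_{\rho'}-f)-b_0 .
\]
By Proposition \ref{roots} (i), we can then choose $f$ with entries in $K(w)$ such that
\[
v_{\rho'}\big(\varphi(c_{\rho'})-\varphi(f)\big)>b+1
\]
for all $\rho'$ close to $\rho$. In particular $v_\rho(\varphi(f))=b$, and by continuity $v_{\rho'}(\varphi(f))<b+1$ near $\rho$. It follows that, near $\rho$, the point $\bar y_{\rho'}$ is the reduction at $v_{\rho'}$ of the fixed point $[\varphi(f)]\in\pp^m(K(w))$.

Clearing denominators, we represent this point by a polynomial $\Phi$ in $t_1,\dots,t_r,w$ with coefficients in $k^{m+1}$. Its reduction at $v_{\rho'}$ is $[\ini_{\rho'}\Phi]$. If $\ini_\rho\Phi$ involves only one monomial, this reduction is the same $k$-point for all $\rho'$ near $\rho$. Otherwise $\ini_\rho\Phi$ is a monomial times
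\[
\Phi_0+\Phi_1W+\dots+\Phi_hW^h,\qquad \Phi_i\in k^{m+1},\quad \Phi_0,\Phi_h\ne0 .
\]
Then $\bar y_\rho$ is the curve $W\mapsto[\sum\Phi_iW^i]$. For $\rho'\ne\rho$ close to $\rho$, the point $\bar y_{\rho'}$ is $[\Phi_0]$ or $[\Phi_h]$, and these are the values of the curve at $0$ and $\infty$. In all cases $\kappa(\rho')=\kappa(\rho)$.

\medskip
\underline{Step 5:} {\em The point $e$ belongs to $RE(k)$.}

Embed $E$ as a closed subvariety of an affine space over $k$. Over an affine neighbourhood of $0\in U$, the coordinates of $y$ are polynomials in $c$ whose coefficients $g\in K(w)$ are regular at $0$. As $\rho\to+\infty$, we have $v_\rho(g-g(0))\to+\infty$ for each such $g$. By Proposition \ref{roots} (ii), also $v_\rho(c_\rho-(1,\dots,1))\to+\infty$. Hence, for $\rho\gg0$, the coordinates of $y_\rho$ differ from those of $1\in E(k)$ by elements of positive valuation. This means that $\bar y_\rho=1$. In the same way $\bar y_\rho=e$ for $\rho\ll0$.

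Since $\RR$ is connected, $\kappa$ is constant by Step 4. So $1$ and $e$ are $R$-equivalent on $X$, and Lemma \ref{compact} gives $e\in RE(k)$. We have shown that $E(k)/R\to H(K)/R$ is injective. In case (T), this proves (i).

\medskip
\underline{Step 6:} {\em Proof of {\rm (ii)}.}

We are in case (A). The homomorphism $\lambda\mapsto(\lambda,\lambda^{n^2})$ embeds $\Gm$ in the centre of $S_1$. The quotient is isogenous to $\PGL_1(D)$, hence semisimple. Let $Q=(\Res_{l(t)/K}\Gm)^a\subset S$ be the corresponding central quasi-trivial torus of $H$. The map $\pi$ is injective on $Q$, so $E_K$ embeds in $H/Q$. If $E^0$ is semisimple, then so is $H/Q$. By Lemma \ref{basic} (ii), the group $H/Q$ has the required property.
\end{proof}

\section{Words in the group of $R$-equivalence classes}\label{sec:words}

Let $G$ be semisimple and simply connected, with centre $Z$. Let $j\colon G\to H$ be a homomorphism with finite kernel to a linear group $H$ generated by $j(G)$ and a central subgroup. Then there is a natural map $H\to G\ad$, which we write $h\mapsto\bar h$. The value of $\om$ does not change when its arguments are multiplied by central elements, so
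\begin{equation}\label{word}
\om(h_1,\dots,h_\nu)=j\big(\om_G(\bar h_1,\dots,\bar h_\nu)\big).
\end{equation}

The disconnected groups that we need are provided by the next lemma.

\begin{lem}\label{lift}
Let $G$ be defined over $F$ and let $g_1,\dots,g_\nu\in G\ad(F)$. There is an $F$-group $E=GM$, with $E^0=G$ and $M$ finite and central, such that every $g_i$ lifts to $E(F)$.
\end{lem}
\begin{proof}
Choose a finite extension $l/F$ such that the $g_i$ lift to $G(l)$. Set $M=\Res_{l/F}Z_l$, which contains $Z$, and $E=(G\times M)/Z$. Then $E$ is a central extension of $G\ad$ by $M$. The obstruction to lifting $g_i$ to $E(F)$ lies in $H^1(F,M)=H^1(l,Z)$. It coincides with the obstruction to lifting $g_i$ to $G(l)$, and so it vanishes.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main2}]
Set $V=(G\ad)^\nu$. Condition (i) is a special case of (ii). Conversely, assume (i). A rational curve over $k(V)$ joining $1$ to the generic value spreads out over a dense open set $V_0\subset V$. Hence $\om_G(V_0(F))\subset RG(F)$ for every $F/k$. By Lemma \ref{basic} (i), every point of $V(F)$ is $R$-equivalent to a point of $V_0(F)$. The morphism $\om_G$ preserves $R$-equivalence, so (ii) holds.

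The implication (ii) $\Rightarrow$ (iii) follows from \eqref{word}, applied to the simply connected cover $G_F\to H$ of the derived group of $H$.

Suppose now that (ii) fails over $F$. Choose $g_1,\dots,g_\nu\in G\ad(F)$ such that $\om_G(g_1,\dots,g_\nu)\notin RG(F)$. Let $E$ be as in Lemma \ref{lift}, and let $e_i\in E(F)$ lift $g_i$. Since $RE(F)=RG(F)$, formula \eqref{word} shows that $\om(e_1,\dots,e_\nu)$ is nontrivial in $E(F)/R$.

By Theorem \ref{embed} (i), the group $E(F)/R$ embeds in $H(K)/R$, where $K=F(t_1,t_2,t_3)$ and $H$ is connected reductive with derived group $G_K$. So (iii) fails over $K$. Theorem \ref{embed} (ii) gives the semisimple group of the last assertion in the same way.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main1}]
Consider the auxiliary statement:
\begin{itemize}
\item[($*$)] one has $\om_G(G\ad(k)^\nu)\subset RG(k)$ for every field $k$ and every absolutely almost simple simply connected $k$-group $G$.
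\end{itemize}
Clearly (a) implies (b) and (c). Each of these implies ($*$) by Theorem \ref{main2}, and ($*$) contains (d) as a special case.

Assume ($*$). Every semisimple simply connected group is a product of Weil restrictions of absolutely almost simple ones. The formation of $G\ad$ and of $\om_G$ commutes with products and with Weil restriction. So, by Lemma \ref{basic} (iii), condition (ii) of Theorem \ref{main2} holds for every $G$. Hence $H(k)/R$ satisfies $\om$ for every connected reductive $H$. Dividing by the unipotent radical and using Lemma \ref{basic} (ii), we obtain (a).

It remains to show that (d) implies ($*$). Let $\mathcal G\to Y$ be as in \S\ref{ss:generic}, and let $\mathcal V$ be the $\nu$-fold fibre product of $\mathcal G\ad$ over $Y$. By (d) and spreading out, there is a dense open set $\mathcal V_0\subset\mathcal V$ whose points over any field have $R$-trivial image under the word map of the corresponding fibre of $\mathcal G$. The image of $\mathcal V_0$ in $Y$ is open and dense. Therefore every simply connected $k$-group $G$ with the given diagram is isomorphic to a fibre $\mathcal G_y$ such that $\mathcal V_y$ meets $\mathcal V_0$. Thus $G$ satisfies condition (i) of Theorem \ref{main2}, and hence condition (ii).
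\end{proof}

\begin{rem}
Condition (ii) of Theorem \ref{main2} obviously holds if $G$ or $G\ad$ is rational, for instance in types ${}^1A_n$, $B_n$, $C_n$ and $G_2$. In general, the commutativity of $G(F)/R$ only controls the commutators of those points of $G\ad(F)$ that lift to $G(F)$. Theorem \ref{main2} shows that the remaining commutators must be controlled as well: a single one that is not $R$-trivial would give a semisimple counterexample to Voskresenski\u{\i}'s question.
\end{rem}

\end{document}
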